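\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Disorder-dominated phases on general hierarchical lattices:\\
tail exponents and multifractal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider directed polymers, random Potts ferromagnets and Ising spin-glasses on hierarchical lattices built from a general cell, in phases where the free-energy of a polymer or of an interface fluctuates on the scale $L^{\omega}$ with $\omega>0$. On diamond lattices, Monthus and Garel obtained the left and right tail exponents $\eta=d_s/(d_s-\omega)$ and $\eta'=d/(d_s-\omega)$, where $d_s$ and $d$ are the dimensions of the interface and of the bulk. They conjectured these relations for all lattices. From the scaling of the width alone, we prove matching upper and lower bounds on the tails. The first relation holds on all the lattices considered. In the second, $d$ has to be replaced by a multifractal dimension whose order depends on $\eta'$ itself. This dimension equals $d$ if and only if a random path or cut of minimal size can cover the cell uniformly. We construct a scaling distribution for every cell, and so disprove the conjecture whenever this condition fails, for instance for the $2\times2$ square cell. We also determine the crossover from the right tail to the extensive large deviations, whose speed is given by an information dimension instead of the volume.
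\end{abstract}

\maketitle

\section{Introduction}

In the low-temperature phase of a disordered system, the free-energy of a polymer or of a domain wall of linear size $L$ varies from sample to sample on the scale $L^{\omega}$, where $\omega>0$ is the droplet exponent \cite{FH}. After subtraction of the extensive part and division by $L^{\omega}$, one expects a limit distribution $\Pi(x)$. Since $\Pi$ is rarely known explicitly, it is natural to ask which of its properties are fixed by $\omega$. The simplest candidates are the two tail exponents
\begin{equation}
-\ln \Pi(x\to-\infty)\sim |x|^{\eta},\qquad -\ln \Pi(x\to+\infty)\sim x^{\eta'} .
\label{deftails}
\end{equation}
For the solvable polymers in dimension $1+1$, one has $\omega=1/3$, and the Tracy-Widom law gives $\eta=3/2$ and $\eta'=3$ \cite{Joh}.

Hierarchical lattices \cite{BO,GK} are a convenient testing ground, because the renormalization of the whole distribution is exact \cite{DG,CD}. Monthus and Garel \cite{MG} considered polymers, ferromagnets and spin-glasses on the diamond lattice. Assuming that $\Pi$ exists and has tails of the form (\ref{deftails}), they obtained by saddle-point calculations
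\begin{equation}
\eta=\frac{d_s}{d_s-\omega},\qquad \eta'=\frac{d}{d_s-\omega},
\label{MGrel}
\end{equation}
for an object of dimension $d_s$ in a lattice of dimension $d$. The polymer on the diamond with two branches had been treated in \cite{Roux}, and the first relation for polymers goes back to Zhang \cite{HZ}. In \cite{MG}, the numerators are interpreted by counting atypical bonds: one interface suffices to lower the energy, whereas the whole volume is needed to raise it. This led to the conjecture that Eq.~(\ref{MGrel}) holds on any lattice. The underlying matching between tails and large deviations was developed further in \cite{MG2}, and optimal-fluctuation calculations for the continuum polymer can be found in \cite{KK}.

The related rigorous results concern mostly hypercubic lattices. Ganguly and Hegde \cite{GH} derived the exponents $3/2$ and $3$ for planar last passage percolation by comparing scales, up to a logarithm in one of the bounds. They assume curvature of the limit shape, a priori stretched exponential tails, and lower bounds on the fluctuations. For minimal cuts, large deviations of surface order on one side and of volume order on the other are established in \cite{CT}. The closest precedent for our formula is due to Cosco and Nakajima \cite{CN}. For first passage percolation with weights of tail $e^{-t^{p}}$, they showed that the extensive upper deviations are governed by the discrete $p$-capacity. In their work $p$ is a parameter of the disorder. Here it will be selected by the renormalization.

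The aim of this paper is to settle the conjecture on hierarchical lattices with a general cell. We prove that
\begin{equation}
\eta=\frac{d_s}{d_s-\omega},\qquad \eta'=\frac{D(\eta')}{d_s-\omega},
\label{newrel}
\end{equation}
where $D(p)\le d$ is given by a finite convex problem on the cell. The main hypothesis is that the width is of order $L^{\omega}$. Neither the existence of $\Pi$ nor the form of its tails is assumed, and the temperature may be positive. The equality $D(p)=d$ is a special property of the cell, which the diamond happens to have.

The paper is organized as follows. The models and the dimensions $D(p)$ are introduced in Section \ref{secmodels}. Eq.~(\ref{newrel}) is proved in Section \ref{sectails}, and the crossover to large deviations is studied in Section \ref{secld}. Section \ref{seccounter} contains the counterexamples, and Section \ref{secconc} our conclusions. Appendix \ref{appseed} proves an estimate needed for the left tail, and Appendix \ref{appfixed} constructs the scaling distribution.

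\section{Disordered models on a general hierarchical lattice}
\label{secmodels}

\subsection{Reminder on the exact renormalizations}

A cell is a finite connected graph, possibly with multiple bonds. It has $m$ bonds, labelled by $i$, and two terminals $A$ and $B$ at distance $\ell\ge2$. Generation $0$ is a single bond. Generation $n+1$ is the cell with each bond replaced by a copy of generation $n$, which we call a block. Generation $n$ thus has length $L=\ell^n$ and contains $m^n=L^d$ bonds. A cut is the set of bonds joining a set of vertices that contains $A$ to its complement, which contains $B$.

Each model comes with a family $\Gamma$ of sets of bonds of the cell, and we put
\begin{equation}
\Phi(x)=\min_{\gamma\in\Gamma}\sum_{i\in\gamma}x_i,\qquad s=\min_{\gamma\in\Gamma}|\gamma|=\ell^{d_s}.
\end{equation}
We write $\Phi_{\rm cut}$ for the minimum over all cuts. The observable of generation $n$ is denoted by $X_n$, and $\mathbf X_n=(X_n^{(i)})$ consists of $m$ independent copies. The temperature $T\ge0$ is fixed. The constant $K$ below does not depend on $n$ and vanishes at $T=0$.

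\subsubsection{Directed polymer (P)}

Here $\Gamma$ is the family of shortest paths from $A$ to $B$. We also allow the family of cuts with the least number of bonds, which describes a directed interface. The free-energy satisfies $e^{-X_{n+1}/T}=\sum_{\gamma\in\Gamma}\exp(-\sum_{i\in\gamma}X_n^{(i)}/T)$, so that
\begin{equation}
|X_{n+1}-\Phi(\mathbf X_n)|\le K.
\label{recP}
\end{equation}

\subsubsection{Potts ferromagnet (F)}

The Hamiltonian is $-2\sum J_{ab}\,\delta_{\sigma_a\sigma_b}$, with a fixed number of colours and $J_{ab}\ge0$. The observable is the effective coupling $X_n\ge0$, defined by $e^{-2X_n/T}=Z_{\ne}/Z_{=}$ in terms of the partition functions with different or equal colours at the terminals. Each partition function of the cell is within a constant factor of its largest term. Therefore
\begin{equation}
|X_{n+1}-\Phi_{\rm cut}(\mathbf X_n)|\le K.
\label{recF}
\end{equation}
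For this model $\Gamma$ is the family of cuts with the least number of bonds.

\subsubsection{Ising spin-glass (SG)}

The couplings have a symmetric distribution. The effective couplings $J_n$ are then symmetric too, and the observable is $X_n=|J_n|$. For this model $\Gamma$ is the family of all cuts. Flipping the spins on one side of a cut shows that $X_{n+1}\le\Phi(\mathbf X_n)$. Given $\mathbf X_n$, all $m$ couplings are non-negative with probability at least $2^{-m}$, and Eq.~(\ref{recF}) then applies.

\medskip
Throughout the paper we assume that $s\ge2$, that no bond belongs to all members of $\Gamma$, and that $\E e^{a|X_0|}<\infty$ for some $a>0$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $x^{\pm}=\max(\pm x,0)$.

\subsection{Scaling regime}

We measure the width by $\Delta_n=\E|X_n-\E X_n|$ for (P) and (F), and by $\Delta_n=\E|J_n|$ for (SG). The droplet exponent is defined by the hypothesis
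\begin{equation}
c\lambda^n\le\Delta_n\le C\lambda^n\quad\hbox{for large }n,\qquad \lambda=\ell^{\omega},\quad 0<\omega<d_s .
\label{hyp}
\end{equation}
For (P) and (F), the concavity and the Lipschitz property of the minimum give
\[
s\,\E X_n-m\Delta_n-K\le\E X_{n+1}\le s\,\E X_n+K .
\]
Hence $e_0=\lim \E X_n/s^n$ exists, and $Y_n=X_n-e_0s^n$ satisfies $-K\le\E Y_n\le C\lambda^n$. For (F) we assume a positive surface tension, $e_0>0$. For (SG) we set $Y_n=X_n$. In all three cases
\begin{equation}
\E|Y_n|\le C\lambda^n,\qquad \E Y_n^+\ge\tfrac12\Delta_n-K,
\label{firstmom}
\end{equation}
and these estimates use only the upper bound in (\ref{hyp}). The recursions give
\begin{equation}
-\sum_i (Y_n^{(i)})^--K\ \le\ Y_{n+1}\ \le\ \Phi(\mathbf Y_n)+K .
\label{recY}
\end{equation}

\subsection{Generalized dimensions of the cell}

For $p\ge1$ we define $\Lambda(p)$ and $D(p)$ by
\begin{equation}
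\Lambda(p)=\max\Big\{\Phi(\rho):\ \rho_i\ge0,\ \sum_i\rho_i^p\le1\Big\}=\ell^{\,d_s-D(p)/p}.
\label{defLambda}
\end{equation}
The number $\Lambda(p)^{-p}$ is known as the discrete $p$-modulus of $\Gamma$ \cite{Mod}. Since no bond meets all members of $\Gamma$, an optimal vector has at least two non-zero entries, so $\Lambda$ is strictly increasing. It is also continuous, with $\Lambda(1)\le1$ and $s\,m^{-1/p}\le\Lambda(p)\le s$. It therefore takes each value in $(1,s)$ exactly once. We denote by $\rho(p)$ an optimal vector, rescaled so that
\begin{equation}
\Phi(\rho(p))=1,\qquad \sum_i\rho_i(p)^p=\Lambda(p)^{-p}.
\label{defrho}
\end{equation}

The modulus has a well-known dual form \cite{Mod}. Choose $\gamma\in\Gamma$ at random with an arbitrary law, and call $f_i={\rm Prob}(i\in\gamma)$ the associated flow. For $p>1$, the minimax theorem gives
\begin{equation}
\Lambda(p)=\max_{\rho}\min_f\sum_if_i\rho_i=\min_f\Big(\sum_if_i^q\Big)^{1/q},\qquad q=\frac{p}{p-1}.
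\label{dual}
\end{equation}
By H\"older's inequality, $(\sum f_i^q)^{1/q}\ge m^{-1/p}\sum f_i\ge m^{-1/p}s$, with equality throughout only if $f_i=s/m$ for all $i$. We call the cell \emph{balanced} when this uniform flow exists. Thus, for every $p>1$,
\begin{equation}
D(p)=d\ \hbox{ for a balanced cell},\qquad D(p)<d\ \hbox{ otherwise}.
\label{balanced}
\end{equation}

For (P) and (F), all members of $\Gamma$ have $s$ bonds, so $\pi_i=f_i/s$ is a probability vector. Eq.~(\ref{dual}) becomes
\begin{equation}
D(p)=\max_\pi\frac{\ln\sum_i\pi_i^q}{(1-q)\ln\ell}\ \mathop{\longrightarrow}_{p\to\infty}\ D_{\rm info}=\max_\pi\frac{-\sum_i\pi_i\ln\pi_i}{\ln\ell}.
\label{renyi}
\end{equation}
So $D(p)$ is the multifractal dimension of order $q$ \cite{Halsey} of the most evenly spread self-similar flow. It is non-decreasing in $p$. Its limit $D_{\rm info}$ is an information dimension, smaller than $d$ unless the cell is balanced.

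\section{Relations between the tail exponents and the droplet exponent}
\label{sectails}

The aim of this section is to prove the following statement.

\medskip\noindent
{\bf Result 1.} {\it Assume (\ref{hyp}). Let $\eta=d_s/(d_s-\omega)$, and let $\eta'$ be the unique solution of
\begin{equation}
\Lambda(\eta')=\ell^{\omega},\qquad\hbox{that is}\qquad \eta'(d_s-\omega)=D(\eta').
\label{etaprime}
\end{equation}
There are positive constants $c,C,x_0,\kappa$ such that, for all large $n$ and $x_0\le x\le L^{\kappa}$,
\begin{eqnarray}
e^{-Cx^{\eta}}\le\Prob(Y_n\le-xL^{\omega})\le e^{-cx^{\eta}}&&\quad\hbox{for (P) and (F)},\label{left}\\
e^{-Cx^{\eta'}}\le\Prob(Y_n\ge xL^{\omega})\le e^{-cx^{\eta'}}&&\quad\hbox{for (P), (F) and (SG)}.\label{right}
\end{eqnarray}}

Consequently, every limit distribution of $Y_n/L^{\omega}$, even along a subsequence, obeys such bounds for all large $x$. Centering at the mean shifts $x$ by a bounded amount and does not affect the exponents.

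We use several times the Paley-Zygmund inequality $\Prob(\xi\ge\E\xi/2)\ge(\E\xi)^2/(4\E\xi^2)$, valid for $\xi\ge0$.

\subsection{Left-tail exponent $\eta$}

\subsubsection{Exponential moment on the scale of the width}

The variables $V_n=(Y_n^-+K)/\lambda^n$ have bounded means. By (\ref{recY}) they satisfy $\lambda V_{n+1}\le\sum_iV_n^{(i)}$. Choose $w$ such that $2^m\Prob(V_n>w)^{1-1/\lambda}\le1/2$ for all $n$. Then choose $c_1\in(0,1]$ such that $e^{c_1w}\le3/2$ and $\E e^{c_1V_0}\le2$. If $\E e^{c_1V_n}\le2$, H\"older's inequality gives
\begin{equation}
\E e^{c_1V_{n+1}}\le e^{c_1w}+\big(\E e^{\lambda c_1V_{n+1}}\big)^{1/\lambda}\,\Prob(V_{n+1}>w)^{1-1/\lambda}\le2 .
\label{holder}
\end{equation}
By induction, the generating function $M_n(\theta)=\E e^{-\theta Y_n}$ satisfies
\begin{equation}
M_n(\theta)\le2\qquad\hbox{for }0\le\theta\le c_1\lambda^{-n}.
\label{Mupper}
\end{equation}

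\subsubsection{Use of the recursion}

Let $0\le\theta\le c_1$. Keeping a single member of $\Gamma$ gives $M_{n+1}\ge e^{-K}M_n^s$. Summing over all members gives $M_{n+1}\le2^me^KM_n^s$. For (F) this sum runs over all cuts, but the larger ones contribute less, because $\E e^{-\theta X_n}\le1$. With $K_1=K+m\ln2$, iteration yields
\begin{equation}
|\ln M_{j+k}(\theta)-s^k\ln M_j(\theta)|\le K_1s^k .
\label{Mrec}
\end{equation}

\subsubsection{Identification}

Write $n=j+k$ and take $\theta=c_1\lambda^{-j}$. Eqs.~(\ref{Mupper}) and (\ref{Mrec}) give
\[
\Prob(Y_n\le-x\lambda^n)\le\exp[-c_1x\lambda^k+(K_1+1)s^k].
\]
Let $k$ be the largest integer with $(K_1+2)(s/\lambda)^k\le c_1x$. The right-hand side is then at most $e^{-s^k}$. Since $s^k=(s/\lambda)^{k\eta}$, this is the upper bound in (\ref{left}).

For the lower bound, we need to know that $X_n$ does fluctuate below $e_0s^n$ on the scale $\lambda^n$. We prove in Appendix \ref{appseed} that there is a constant $a_*$ such that
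\begin{equation}
\ln M_j(a_*\lambda^{-j})\ge K_1+1\qquad\hbox{for all large }j .
\label{seed}
\end{equation}
For $\theta=a_*\lambda^{-j}$, Eq.~(\ref{Mrec}) then gives $\ln M_n(\theta)\ge s^k$. Eq.~(\ref{Mupper}), applied a fixed number of generations below $j$, gives together with (\ref{Mrec}) the bound $\ln M_n(2\theta)\le Cs^k$. By the Paley-Zygmund inequality, $e^{-\theta Y_n}\ge M_n(\theta)/2$ with probability at least $e^{-Cs^k}$. On this event
\[
-Y_n\ge\frac{s^k-\ln2}{\theta}\ge\frac{(s/\lambda)^k}{4a_*}\,\lambda^n .
\]
Taking the least $k$ with $(s/\lambda)^k\ge4a_*x$ completes the proof of (\ref{left}).

\subsection{Right-tail exponent $\eta'$}

\subsubsection{Upper bound}

Put $U_n=Y_n^++K$. Since $s\ge2$, Eq.~(\ref{recY}) gives $U_{n+1}\le\Phi(\mathbf U_n)$. We prove a bound for general $p$, which will be used again in Section \ref{secld}. Suppose that $\Lambda(p)>1$ and that $\E U_n\le C\Lambda(p)^n$ for all $n$. Then, with $\delta=m^{-p}$, there is $w>0$ such that
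\begin{equation}
\Prob\big(U_n\ge x\Lambda(p)^n\big)\le4\exp\big[-\min\big(x^p/w,\ (1+\delta)^n\big)\big]
\label{upperp}
\end{equation}
for all $n$ and $x\ge0$. For bounded disorder, the term $(1+\delta)^n$ can be replaced by $+\infty$.

Let $W_n=(U_n/\Lambda(p)^n)^p$. These variables have two properties:

(i) $W_{n+1}\le\sum_iW_n^{(i)}$. This is the definition (\ref{defLambda}) of $\Lambda(p)$.

(ii) At least two of the $W_n^{(i)}$ are at least $\delta W_{n+1}$. Indeed, some member of $\Gamma$ avoids the bond with the largest $U_n^{(i)}$, so $U_{n+1}$ is at most $m$ times the second largest.

Put $\epsilon=m^{-2}4^{-m}$, and choose $w$ such that $\Prob(W_n>\delta w)\le\epsilon$ for all $n$. Define the truncated variables
\[
\widetilde W_n=\min(W_n/w,R_n),\qquad R_n=(1+\delta)^n .
\]
They still satisfy $\widetilde W_{n+1}\le\sum_i\widetilde W_n^{(i)}$. If no term is truncated, this follows from (i). Otherwise, by (ii), the sum is at least $R_n+\min(\delta W_{n+1}/w,R_n)$, which is at least $\min(W_{n+1}/w,R_{n+1})$.

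Now let $G_n=\E[e^{\widetilde W_n};W_n>w]$. We have $G_0\le e\epsilon$, and
\[
\E e^{\widetilde W_n}\le G_n+e,\qquad \E[e^{\widetilde W_n};W_n>\delta w]\le G_n+e\epsilon .
\]
If $W_{n+1}>w$, then by (ii) two blocks have $W_n^{(i)}>\delta w$. Independence therefore gives
\begin{equation}
G_{n+1}\le m^2(G_n+e\epsilon)^2(G_n+e)^{m-2}.
\end{equation}
This recursion preserves the bound $G_n\le3\epsilon$. Hence $\E e^{\widetilde W_n}\le4$, and Markov's inequality gives (\ref{upperp}). For bounded disorder we take $w$ larger than $W_0$ and $R_n=\infty$, so that $G_0=0$.

The choice $p=\eta'$ yields the upper bound in (\ref{right}). It also shows that all moments of $U_n/\lambda^n$ are bounded. Indeed, the event $W_n>wR_n$ has doubly exponentially small probability. Its contribution is negligible by the Cauchy-Schwarz inequality, because $U_n$ is at most a sum of $m^n$ copies of $U_0$.

\subsubsection{Lower bound}

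For $u\ge0$ we introduce the cost
\[
H_n(u)=2-\ln\Prob(Y_n\ge u+K).
\]
For any $\rho\ge0$ with $\Phi(\rho)\ge1$, it satisfies
\begin{equation}
H_{n+1}(u)\le\sum_iH_n(\rho_iu),
\label{split}
\end{equation}
with the restriction $u\le e_0s^n$ in the case (F).

To see this, suppose that $Y_n^{(i)}\ge\rho_iu+K$ for all $i$. For (P), Eq.~(\ref{recP}) gives $Y_{n+1}\ge u+(s-1)K\ge u+K$. For (F) the same conclusion holds, because a cut with more than $s$ bonds has an additional energy of at least $e_0s^n\ge u$. For (SG) it holds with conditional probability at least $2^{-m}$. This factor is absorbed by the additive constant in $H_n$, since $2+m\ln2\le2m$.

Eq.~(\ref{firstmom}), the bound on the second moment of $U_n/\lambda^n$, and the Paley-Zygmund inequality provide $x_1>0$ such that $H_j(x_1\lambda^j)\le C$ for all large $j$.

We now start from $H_n(x\lambda^n)$ and iterate (\ref{split}) with $\rho=\rho(\eta')$. A block with rescaled argument $x$ is replaced by $m$ blocks with rescaled arguments $\lambda\rho_ix$. By (\ref{defrho}),
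\begin{equation}
\sum_i(\lambda\rho_i)^{\eta'}=1,\qquad \max_i\lambda\rho_i<1 .
\label{conserve}
\end{equation}
We stop each branch as soon as its argument is at most $x_1$. If $x\le L^{\kappa}$ with $\kappa$ small, all branches stop above generation $n/2$, and the restriction for (F) is respected.

By (\ref{conserve}), the sum of the $\eta'$-th powers of the final arguments equals $x^{\eta'}$. Each non-zero final argument is at least $cx_1$, so there are at most $Cx^{\eta'}$ of them. Each splitting produces at least two non-zero arguments, so the number of splittings is also at most $Cx^{\eta'}$. The total number of final blocks is thus at most $Cx^{\eta'}$, and each has a bounded cost. We obtain $H_n(x\lambda^n)\le Cx^{\eta'}$, which completes the proof of Result 1.

\subsection{Physical interpretation}

The two proofs exhibit rare samples whose cost has the optimal order. For the left tail, they contain about $x^{\eta}$ favourable blocks of equal size along a single path or cut. For the right tail, they contain about $x^{\eta'}$ unfavourable blocks, each raised by an amount of the order of its own width. When the $\rho_i$ are unequal, these blocks have different sizes. They are small and strongly biased near the bottlenecks of the lattice, and large and weakly biased where many detours are available. Their number is therefore not controlled by the volume.

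\section{From the right tail to the large deviations}
\label{secld}

In this section the disorder $X_0$ is bounded.

\subsection{Intermediate deviations}

\noindent
{\bf Result 2.} {\it For any of the three models, assume only that $\Delta_n=L^{\omega+o(1)}$ with $0<\omega<d_s$, and define $\eta'$ by (\ref{etaprime}). Then for $\omega<y<d_s$,
\begin{equation}
-\ln\Prob(Y_n\ge L^y)=L^{v(y)+o(1)},\qquad v(y)=\max_{p\ge\eta'}\,[D(p)-p(d_s-y)].
\label{profile}
\end{equation}}

The formula has the form of Hopf's solution of a Hamilton-Jacobi equation \cite{BE}, but we give a direct proof. Note that $v=v(y)\ge\eta'(y-\omega)>0$.

\subsubsection{Upper bound on the probability}

For every $p>\eta'$ we have $\Lambda(p)>\ell^{\omega}$, so (\ref{upperp}) applies. It bounds the probability by $4\exp(-cL^{D(p)-p(d_s-y)})$. It remains to optimize over $p$.

\subsubsection{Lower bound on the probability}

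Fix $\epsilon\in(0,\omega)$. We first bound the cost of two kinds of blocks. Since $Y_j\le Cs^j$, Eq.~(\ref{firstmom}) gives, for large $j$,
\begin{equation}
H_j(\ell^{(\omega-\epsilon)j})\le Cj .
\label{cost1}
\end{equation}
Starting from this bound at a fixed large generation, and iterating (\ref{split}) with $\rho_i=1/s$, we also get
\begin{equation}
H_j(cs^j)\le Cm^j .
\label{cost2}
\end{equation}

We now expand $H_n(L^y)$ by (\ref{split}), letting $p$ depend on the block. A block of generation $j$ with argument $u$ is declared final if $u\le\ell^{(\omega-\epsilon)j}$ or if $j=j_0\equiv\lceil n^{4/5}\rceil$. Otherwise we set
\[
z=\ln(u/\ell^{yj}),\qquad \phi(z)=\eta'z+(z^+)^2/\sqrt n,
\]
and we split the block with $\rho(p)$, where $p=\phi'(z)\ge\eta'$. The new blocks have coordinates $z+\zeta_i$, where $\zeta_i=\ln(\ell^y\rho_i(p))\le y\ln\ell$. By (\ref{defrho}) and the definition of $v$,
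\[
\sum_ie^{p\zeta_i}=\ell^{D(p)-p(d_s-y)}\le\ell^{v}.
\]
If $|\zeta_i|\le n^{1/8}$, Taylor's formula gives $\phi(z+\zeta_i)-\phi(z)\le p\zeta_i+n^{-1/4}$. If $\zeta_i<-n^{1/8}$, this difference is at most $-n^{1/8}$, because $\phi'\ge1$. Hence, uniformly in $z$,
\[
\sum_ie^{\phi(z+\zeta_i)}\le e^{\phi(z)}\big(\ell^ve^{n^{-1/4}}+me^{-n^{1/8}}\big)=e^{\phi(z)}\ell^{v+o(1)} .
\]
The initial block has $z=0$. The blocks created at generation $j$ therefore satisfy
\begin{equation}
\sum e^{\phi(z)}\le\ell^{(n-j)v}L^{o(1)} .
\label{potential}
\end{equation}

This inequality has two consequences. First, every block has $z\le Cn^{3/4}$, so $u=o(s^j)$ uniformly in $j\ge j_0$. The restriction for (F) is thus respected, and by (\ref{cost1}) and (\ref{cost2}) each final block costs at most $L^{o(1)}$. Second, a non-final block of generation $j$ has
\[
e^{\phi(z)}\ge\ell^{-j\eta'(y-\omega+\epsilon)}\ge\ell^{-jv}L^{-\eta'\epsilon}.
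\]
Each generation thus contains at most $L^{v+\eta'\epsilon+o(1)}$ non-final blocks, and each of them produces at most $m$ final ones. We conclude that $H_n(L^y)\le L^{v+\eta'\epsilon+o(1)}$, and we let $\epsilon\to0$.

\subsection{Extensive deviations}

The following statement needs no scaling hypothesis.

\medskip\noindent
{\bf Result 3.} {\it Consider (P) at $T=0$, with non-constant bounded disorder whose support has maximum $x_+$. For $0<a<x_+-e_0$,
\begin{equation}
-\ln\Prob\big(X_n\ge(e_0+a)L^{d_s}\big)=L^{D_{\rm info}+o(1)} .
\label{extensive}
\end{equation}}

Resampling one bond can raise $X_n$ only if this bond lies on a chosen optimal configuration. The Efron-Stein inequality \cite{BLM} therefore gives
\begin{equation}
{\rm Var}\,X_n\le s^n\,\E\max_i(x_i-x_i')^2,
\label{ES}
\end{equation}
where $x_i$ and $x_i'$ are two independent sets of bond energies of generation $n$. So $\Delta_n\le Cs^{n/2}$, the constant $e_0$ exists, and (\ref{upperp}) applies for all large $p$. It bounds the probability by $4\exp(-ca^pL^{D(p)})$, and we let $p\to\infty$.

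For the converse, let $\pi$ maximize the entropy in (\ref{renyi}), and call this entropy $S=D_{\rm info}\ln\ell$. The entropy has infinite slope at zero, so $\pi_i>0$ on every bond used by $\Gamma$. Differentiating in the direction of a single $\gamma\in\Gamma$ gives
\begin{equation}
\frac1s\sum_{i\in\gamma}\ln(1/\pi_i)\le S .
\label{KKT}
\end{equation}
A bond of generation $n$ has an address $(i_1,\dots,i_n)$ and a weight $\pi_{i_1}\cdots\pi_{i_n}$. Call it heavy if its weight is at least $\exp(-nS-n^{2/3})$. The weights sum to one, so there are at most $L^{D_{\rm info}+o(1)}$ heavy bonds.

Fix any configuration of generation $n$, and choose one of its $s^n$ bonds uniformly. Given $i_1,\dots,i_{k-1}$, the digit $i_k$ is uniform in some member of $\Gamma$. By (\ref{KKT}) and the Azuma-Hoeffding inequality \cite{BLM}, the chosen bond is heavy with probability at least $1-e^{-cn^{1/3}}$. Thus every configuration consists almost entirely of heavy bonds. If all heavy bonds have energy above $x_+-\epsilon$, then $X_n\ge(x_+-\epsilon-o(1))s^n$. This event has probability at least $\exp(-L^{D_{\rm info}+o(1)})$, which proves (\ref{extensive}).

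\subsection{Discussion}

Let $\rho=\rho(\eta')$, and suppose that $\ell^y\max_i\rho_i\le1$. For $p\ge\eta'$ we then have
\[
\ell^{py}\Lambda(p)^{-p}\le\sum_i(\ell^y\rho_i)^p\le\sum_i(\ell^y\rho_i)^{\eta'},
\]
so that $v(y)=\eta'(y-\omega)$. By (\ref{conserve}), this holds on an interval to the right of $\omega$. At the other end, for (P) and (F), $v(y)$ tends to $D_{\rm info}$ as $y\to d_s$.

The matching argument of \cite{MG,MG2} amounts to assuming that $v$ is linear on the whole interval. This is true for balanced cells. It is false whenever $D(\eta')<D_{\rm info}$, in which case the tail exponent cannot be deduced by matching with the extensive deviations.

\section{Lattices where the relation with the bulk dimension fails}
\label{seccounter}

\subsection{Existence of a scaling distribution}

To obtain unconditional counterexamples from Result 1, we need disorder distributions for which (\ref{hyp}) holds. They are provided by the following statement, proved in Appendix \ref{appfixed}.

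\medskip\noindent
{\bf Result 4.} {\it For model (P) on every cell satisfying our assumptions, there are a number $\lambda\in(1,\sqrt s\,]$ and a non-constant random variable $X$, with $\E e^{a|X|}<\infty$ for some $a>0$, such that
\begin{equation}
\Phi(X^{(1)},\dots,X^{(m)})\ \hbox{ has the law of }\ \lambda X .
\label{fixed}
\end{equation}}

Take $X$ as the bond disorder at $T=0$. Then $X_n$ has the law of $\lambda^nX$, so (\ref{hyp}) holds with $0<\omega\le d_s/2$. By Result 1, the scaling distribution has the exponents (\ref{newrel}). The same argument applies to any other non-constant solution of (\ref{fixed}) with an exponential moment and $1<\lambda<s$. In view of (\ref{balanced}), the relation $\eta'=d/(d_s-\omega)$ is true on balanced cells and false on all others.

\subsection{Examples}

The diamond with $b$ branches is balanced for the three models. One chooses a branch uniformly for the polymer, and one bond of each branch uniformly for the spin models. Result 1 thus proves, under (\ref{hyp}), the relations obtained in \cite{MG}.

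Consider next the polymer between opposite corners of a square of $r\times r$ plaquettes. Here $s/m=1/(r+1)$, whereas the two bonds at $A$ carry a total flow equal to one. The cell is therefore unbalanced for every $r\ge2$, although all its bonds lie on directed paths.

For $r=2$ we have $\ell=s=4$ and $m=12$. The bonds form four layers of sizes $2,4,4,2$, and a path uses one bond in each layer. By convexity, a flow that is uniform in each layer is optimal in (\ref{dual}). Such a flow is obtained by mixing equally the four paths with steps $RRUU$, $RURU$, $URUR$ and $UURR$. The relation between the exponents is thus
\begin{equation}
4^{q\omega}=4\cdot2^{-q}+8\cdot4^{-q},\qquad \eta'=\frac{q}{q-1},
\end{equation}
and the three dimensions are distinct:
\begin{equation}
D(\eta')<D_{\rm info}=\frac74<d=\frac{\ln12}{\ln4}.
\end{equation}

The discrepancy can be arbitrarily large. For the polymer on the cell made of two parallel bonds in series with $b$ parallel bonds, one finds $d=\log_2(b+2)$ and $D_{\rm info}=\log_2(2\sqrt{2b})$. Their ratio $D_{\rm info}/d$ tends to $1/2$ as $b\to\infty$.

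\section{Conclusion}
\label{secconc}

We have shown that on hierarchical lattices the scaling of the width determines both tail exponents, at zero and at positive temperature. The left exponent depends only on $\omega$ and $d_s$. The right exponent is the value of $p$ at which $\Lambda(p)$ equals the growth factor $\ell^{\omega}$ of the width. It involves the bulk dimension only for balanced cells. For the spin-glass, the dimension $d_s$ that enters is that of the smallest cut.

Several questions are left open. For a prescribed disorder, such as the Gaussian one, the existence of $\omega$ is a hypothesis of Results 1 and 2, as it is in \cite{MG}. We have not studied the uniqueness of the solution of (\ref{fixed}). Our bounds concern cumulative probabilities and do not determine the amplitudes in (\ref{deftails}). Finally, the counterexamples rely on bottlenecks that are repeated at every scale, so they do not contradict Eq.~(\ref{MGrel}) on hypercubic lattices.

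\appendix

\section{Fluctuations below the extensive term}
\label{appseed}

We prove (\ref{seed}) for (P) and (F). The idea is that, if it failed, the blocks with energy close to the extensive value would percolate, and this would prevent the width from growing.

Fix an integer $k$ and a number $a_*$, both to be chosen below. Let $N=n+k$ be large, put $\theta=a_*\lambda^{-N}$, and suppose that
\begin{equation}
\ln M_N(\theta)\le K_1+1 .
\label{absurd}
\end{equation}
We view generation $N$ as generation $k$ with $m^k$ blocks of generation $n$. We denote by $\Gamma_k$ the $k$-fold iterate of $\Gamma$. It consists of the shortest paths, or of the smallest cuts, of generation $k$.

\subsection{Percolation of the low-energy blocks}

Jensen's inequality gives $\ln M_{N+j}(\theta/2)\ge-\theta\,\E Y_{N+j}/2$, and the right-hand side is $o(s^j)$ as $j\to\infty$. By (\ref{Mrec}), it follows that $\ln M_N(\theta/2)\ge-K_1$. The Paley-Zygmund inequality for $e^{-\theta Y_N/2}$ and Eq.~(\ref{absurd}) then give
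\[
\Prob\big(Y_N\le(2K_1+2)/\theta\big)\ge2\alpha,\qquad \alpha=e^{-3K_1-1}/8 .
\]
Eqs.~(\ref{Mrec}) and (\ref{absurd}) also give $\ln M_n(\theta)\le2K_1+1$. Choose $t=t(k)\ge2K_1+2$ such that $m^ke^{2K_1+1-t}\le\alpha$. With probability at least $\alpha$, we then have $Y_N\le t/\theta$ and, simultaneously, $Y_n^{(i)}\ge-t/\theta$ for all $m^k$ blocks.

Iterating (\ref{recP}) or (\ref{recF}) produces a set $\gamma$ of blocks with $\sum_{i\in\gamma}X_n^{(i)}\le X_N+Km^k$. For (P), this set belongs to $\Gamma_k$. For (F), it belongs to $\Gamma_k$ unless it has more than $s^k$ blocks. On the above event this is impossible for large $N$, since an additional block costs $e_0s^n\gg1/\theta$. Hence every block of $\gamma$ satisfies
\[
Y_n^{(i)}\le u\equiv s^kt/\theta+Km^k .
\]
Call a block closed if $Y_n^{(i)}>u$, and let $\epsilon$ be the probability of this event. Let $\mathcal N$ be the least number of closed blocks on a member of $\Gamma_k$. We have shown that $\Prob(\mathcal N=0)\ge\alpha$.

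\subsection{Number of closed blocks}

If $\mathcal N\ge r$, there are $r$ disjoint sets of closed blocks, each of which meets every member of $\Gamma_k$. This is a standard duality, which we recall in the two cases.

For paths, label each vertex by the least number of closed blocks on a directed path from $A$ to it. For $1\le j\le r$, the $j$-th set consists of the blocks leading from label $j-1$ to label $j$.

For cuts, Menger's theorem provides $s^k$ block-disjoint paths from $A$ to $B$. Give each block on these paths infinite capacity backwards, and a forward capacity equal to $1$ if it is closed and $0$ otherwise. Give all other blocks infinite capacity in both directions. The cuts of finite capacity are then exactly the members of $\Gamma_k$. By the integer max-flow min-cut theorem, there are $r$ paths whose sets of closed forward blocks are disjoint. These are the required sets.

The van den Berg-Kesten inequality \cite{BK} states that the probability of the disjoint occurrence of increasing events is at most the product of their probabilities. It gives $\Prob(\mathcal N\ge r)\le\Prob(\mathcal N\ge1)^r$, and hence $\E\mathcal N\le\Prob(\mathcal N\ge1)/\alpha$.

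At least two closed bonds are needed to block one cell. The blocking probabilities of successive generations therefore obey $\epsilon_{j+1}\le m^2\epsilon_j^2$, with $\epsilon_0=\epsilon$. If $\epsilon\le m^{-2}$, they do not increase. So in all cases $\Prob(\mathcal N\ge1)\le m^2\epsilon$, and
\begin{equation}
\E\mathcal N\le m^2\epsilon/\alpha\qquad\hbox{uniformly in }k .
\end{equation}

\subsection{Consequence for the width}

Choose a member $\gamma$ of $\Gamma_k$ that achieves $\mathcal N$, using only the list of closed blocks. Given this list, each closed block exceeds $u$ by $\E(Y_n-u)^+/\epsilon$ on average. (If $\epsilon=0$, there are no closed blocks.) Since $Y_N\le\sum_{i\in\gamma}Y_n^{(i)}+Km^k$, we get
\[
\E Y_N^+\le s^ku+Km^k+\frac{m^2}{\alpha}\,\E Y_n^+ .
\]
By (\ref{hyp}) and (\ref{firstmom}), division by $\lambda^N$ yields, as $N\to\infty$,
\[
c\le\frac{s^{2k}t(k)}{a_*}+C\lambda^{-k}+o(1),
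\]
where $c$ and $C$ depend on neither $k$ nor $a_*$. We choose first $k$ and then $a_*$ so that each of the first two terms on the right is below $c/3$. Then (\ref{absurd}) is impossible for large $N$, which proves (\ref{seed}).

\section{Construction of the scaling distribution}
\label{appfixed}

We prove Result 4. It is convenient to work with $Z=-X$ and $\Psi(z)=\max_{\gamma\in\Gamma}\sum_{i\in\gamma}z_i$. We delete the bonds that belong to no member of $\Gamma$, and $m\ge3$ now denotes the number of remaining bonds.

We introduce a cut-off and then remove it. This strategy was used in \cite{KKT} for hierarchical metrics with multiplicative noise, although the cut-off and the estimates here are different.

\subsection{Renormalization with a cut-off}

Let $g$ and $g_1,\dots,g_m$ be independent standard Gaussian variables, with distribution function $\mathcal G$. Ehrhard's inequality \cite{Ehr} implies that $t\mapsto\mathcal G^{-1}(\Prob(F\le t))$ is concave whenever $F$ is a convex function of $(g_1,\dots,g_m)$ (see also \cite{PV}). Equivalently, $F$ has the law of a convex non-decreasing function of $g$.

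If $h$ is convex and non-decreasing, then $F=\Psi(h(g_1),\dots,h(g_m))$ is convex. So $F$ has the law of $\hat h(g)$, with $\hat h$ convex and non-decreasing.

For $R\ge1$, let $\mathcal K_R$ be the set of convex functions $h$ on the real line such that
\[
h(0)=0,\qquad h(1)\le1,\qquad 0\le h'\le R,\qquad h'\ge1\ \hbox{ on }(1,\infty).
\]
This set is convex, and compact for locally uniform convergence. Its elements satisfy $h(z)\ge-|z|$.

For $h\in\mathcal K_R$, the number $\lambda(h)=\hat h(1)-\hat h(0)$ is positive. Otherwise $\hat h$ would be constant on $(-\infty,1]$, and $F$ would equal its infimum with probability at least $\mathcal G(1)$. But this event requires $g_i\le1$ for all $i$, which has probability $\mathcal G(1)^m<\mathcal G(1)$.

We map $h$ to the function
\[
z\mapsto\int_0^z\min\big(\hat h'(t)/\lambda(h),R\big)\,dt ,
\]
which again belongs to $\mathcal K_R$. This map is continuous. Indeed, convergence of $h$ implies convergence in law of $F$, hence pointwise convergence of the convex functions $\hat h$, hence convergence of their derivatives almost everywhere. The Schauder-Tychonoff theorem provides a fixed point $h_R$. We write $\lambda_R=\lambda(h_R)$ and $Z_R=h_R(g)$.

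Since $F\ge-\sum_i|g_i|$, the median $\hat h_R(0)$ is at least $-C_0$, with $C_0$ independent of $R$. The cut-off can only decrease the positive part. Therefore, in the sense of stochastic domination,
\begin{equation}
\lambda_RZ_R^+\ \preceq\ C_0+\sum_i(Z_R^{(i)})^+ .
\label{domination}
\end{equation}

\subsection{Removal of the cut-off}

Markov's inequality gives $\lambda_R\le C_0+m\,\E Z_R^+/\Prob(g>1)$. If $\lambda_R\ge2m$, Eq.~(\ref{domination}) gives $\E Z_R^+\le C_0/m$. Hence $\lambda_R$ is bounded. Along a sequence $R\to\infty$, we may assume that $\lambda_R\to\lambda$ and that $h_R$ converges pointwise to a function $h$ with values in $(-\infty,+\infty]$.

Let $z_*=\sup\{z:h(z)<\infty\}\ge1$. At any point below $z_*$, the slopes of $h_R$ stay bounded, so the cut-off is eventually inactive up to that point. There we have
\begin{equation}
\hat h_R-\hat h_R(0)=\lambda_Rh_R .
\label{inactive}
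\end{equation}
Suppose that $z_*$ is finite. Then $F$ has a finite limit with probability $\mathcal G(z_*)^m$, and tends to $+\infty$ otherwise. So $\hat h_R(z)$ stays bounded when $\mathcal G(z)<\mathcal G(z_*)^m$, and diverges when $\mathcal G(z_*)^m<\mathcal G(z)<\mathcal G(z_*)$. This contradicts (\ref{inactive}).

Thus $h$ is finite everywhere. The variable $Z=h(g)$ is unbounded above, and $\Psi(\mathbf Z)$ has the law of $\lambda Z$ plus a constant. In particular $\lambda>0$. As long as $\lambda\ne s$, the constant can be removed by a translation of $Z$.

\subsection{Positivity of the droplet exponent}

Suppose that $\lambda\le1$, and translate $Z$ so that $\Psi(\mathbf Z)$ has the law of $\lambda Z$. Let $\theta\ge0$ be such that $M(\theta)=\E e^{\theta Z}$ is finite, and put $\tau(x)=\E[e^{\theta Z};Z>x]$. Define
\[
B_i=\max_{\gamma\ni i}\sum_{j\in\gamma\setminus\{i\}}Z^{(j)} .
\]
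This variable is independent of $Z^{(i)}$. We have $\Psi\ge Z^{(i)}+B_i$, with equality for at least $s$ bonds. If $\theta=0$ or $\lambda=1$, it follows that
\[
\sum_i\E e^{\theta B_i}\ge s\,\E e^{\theta\Psi}/M(\theta)=s\ge2 .
\]
Let $\mathcal A_i$ be the event that $|Z^{(j)}|\le r$ for all $j\ne i$. We fix $r$ so large that $\sum_i\E[e^{\theta B_i};\mathcal A_i]\ge3/2$. For $x>r$, the events $\mathcal A_i\cap\{Z^{(i)}>x\}$ are disjoint, and each implies $\Psi>x-sr$. Therefore
\begin{equation}
\E[e^{\theta\Psi};\Psi>x-sr]\ge\tfrac32\,\tau(x)\qquad\hbox{for all }x>r .
\label{growth}
\end{equation}

If $\lambda<1$, we take $\theta=0$. Eq.~(\ref{growth}) reads $\Prob(Z>(x-sr)/\lambda)\ge\frac32\Prob(Z>x)>0$, which is impossible for large $x$.

If $\lambda=1$, Eq.~(\ref{growth}) reads $\tau(x-sr)\ge\frac32\tau(x)$. So $\tau$ decays exponentially, and $M$ is finite slightly beyond any point $\theta\ge0$ where it is finite. On the other hand $M\ge M^s$, so $M\le1$ wherever it is finite. By Fatou's lemma, the set where $M$ is finite is closed. It follows that $M\le1$ on $[0,\infty)$, which forces $Z\le0$. This is again a contradiction, and we conclude that $\lambda>1$.

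\subsection{Exponential moment and upper bound on $\lambda$}

Fix $\lambda_0$ with $1<\lambda_0<\min(\lambda,2)$, and put $V=Z_R^++C_0$. For large $R$ in our sequence, Eq.~(\ref{domination}) and $m\ge3$ give $\lambda_0V\preceq\sum_iV^{(i)}$. The laws of $V$ converge, so we may choose $w$, independent of $R$, such that $2^m\Prob(V>w)^{1-1/\lambda_0}\le1/2$.

Since $h_R$ is Lipschitz, there is $\theta_R>0$ with $\E e^{\theta_RV}=2$. H\"older's inequality, used as in (\ref{holder}), gives $2\le e^{\theta_Rw}+1/2$. So $\theta_R\ge\ln(3/2)/w$, and by Fatou's lemma $h(g)^+$ has an exponential moment. The negative part is at most $|g|$.

Finally, apply (\ref{ES}) with the disorder $X=-Z$. The exponential moment gives $\lambda^{2n}\,{\rm Var}\,Z\le Cn^2s^n$, so $\lambda\le\sqrt s$. A translation now yields (\ref{fixed}), which completes the proof.

\end{document}
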